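\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem*{exm*}{Example}
\newtheorem*{rmks*}{Remarks}

\title{A Short Proof of the Sharp Freiman--Ruzsa Theorem\\ over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be an odd prime, and let $A \subseteq \F_p^n$ satisfy $|A+A| \leq K|A|$.
Even-Zohar and Lovett proved that for $K \geq 8$ the affine span of $A$
has at most $\frac{p^{2K-2}}{2K-1}|A|$ elements.
We give a short proof by induction on the dimension,
in which each step lowers the doubling constant by at least $\frac12$.
The proof extends the bound to all $K \geq 1$ when $p \geq 5$, and to all $K \geq 2$ when $p=3$.
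Neither threshold can be lowered.

\begin{flushleft}
\emph{Keywords:} sumset; doubling; affine span; induction

\emph{MSC:} 11P70 (11B30)
\end{flushleft}
\end{abstract}

\section{Introduction}

For a non-empty set $A$ in a finite abelian group, write $A+A$ for the set of sums of two of its elements,
and $\langle A \rangle$ for its \emph{affine span}, the smallest coset that contains it.
We compare the \emph{doubling constant} $\sigma(A) = |A+A|/|A|$
with the \emph{spanning constant} $|\langle A \rangle|/|A|$.
When the torsion of the group, that is, the largest order of an element, is fixed,
the first controls the second.

\begin{thm}[Ruzsa~\cite{ruzsa}]
In an abelian group of torsion $r$, a set with doubling constant at most $K$
has spanning constant at most $K^2 r^{K^4}$.
\end{thm}

The best bound of this kind is
$$ F(r,K) \;=\; \sup\left\{ \frac{|\langle A \rangle|}{|A|} \;:\;
   n \geq 0,\;\; \emptyset \neq A \subseteq (\Z/r\Z)^n,\;\; \sigma(A) \leq K \right\}, \qquad K \geq 1 .$$
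For $r \geq 3$, the simplex $\{0,e_1,\dots,e_n\}$ has doubling constant $(n+2)/2$
and spanning constant $r^n/(n+1)$. So whenever $2K$ is an integer,
\begin{equation}\label{lower}
F(r,K) \;\geq\; \frac{r^{2K-2}}{2K-1} .
\end{equation}
Ruzsa expected an exponent linear in $K$ to suffice in general.

\begin{conj}[Ruzsa~\cite{ruzsa}]
$F(r,K) \leq r^{CK}$ for an absolute constant $C$.
\end{conj}

The exponent was reduced to $2K^2-2$ by Green and Ruzsa~\cite{green_ruzsa},
and for $r=2$ to $O(K^{3/2}\log K)$ by Sanders~\cite{sanders}.
Green and Tao~\cite{green_tao} proved the conjecture for $r=2$ by means of compressions.
Konyagin~\cite{konyagin} sharpened their estimate, and Even-Zohar~\cite{evenzohar} determined $F(2,K)$.
For odd primes $r$, Even-Zohar and Lovett~\cite{ezl} showed that the right-hand side of~\eqref{lower}
is an upper bound for all real $K \geq 8$.
Recently Jing, Kong and Roy~\cite{jkr} used the prime case to obtain $F(r,K) \leq r^{(2+o(1))K}$ for every $r$;
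they report that Fox and Pham have announced an independent proof.

This note gives a simpler proof of the theorem of Even-Zohar and Lovett, in a larger range of $K$.

\begin{thm}\label{main}
Let $p$ be an odd prime. Put $K_0=1$ if $p \geq 5$, and $K_0=2$ if $p=3$.
Then for every real $K \geq K_0$,
$$ F(p,K) \;\leq\; \frac{p^{2K-2}}{2K-1} .$$
\end{thm}

The proof in~\cite{ezl} describes the coset structure of a fully compressed set,
decomposes its sumset accordingly, and minimizes the resulting estimate over two parameters.
We replace these three stages by one inductive step.
In Section~\ref{descentsection} we show that a spanning subset of $\F_p^n$ whose sumset is not the whole space
can be exchanged for a spanning subset of $\F_p^{n-1}$,
so that the sumset loses at least $|A|$ elements and the doubling constant loses at least~$\frac12$.
In Section~\ref{proofsection} we observe that the bound in Theorem~\ref{main}
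solves the resulting recurrence exactly.

The compressions we use, and the argument that they do not enlarge sumsets, are taken from~\cite{ezl},
which builds on~\cite{bollobas_leader,green_tao,evenzohar}.
We prove the little that we need about them.
An induction on the dimension that follows the doubling constant appears in the appendix of~\cite{jkr}.
It uses projections rather than compressions, and gives $F(2,K) \leq 2^{2K-2}$,
which exceeds the true value by a factor of order $K$; odd $p$ is left there to the reader.
The only result that we use without proof is the following~\cite{cauchy,davenport}.

\begin{thm}[Cauchy--Davenport]\label{c-d}
The sum of two subsets of $\F_p$ of sizes $c,d \geq 1$ has at least $\min(c+d-1,p)$ elements.
\end{thm}

\section{Descent in \texorpdfstring{$\F_p^n$}{Fpn}}\label{descentsection}

From now on $p$ is an odd prime, and \emph{spans} means affinely spans.
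For $n \geq 1$ write $\F_p^n = W \times \F_p$, where $W = \F_p^{n-1}$.
The \emph{height} of a point $(w,k)$ is $k$, viewed as an integer in $\{0,\dots,p-1\}$.
The \emph{layers} of a set $S \subseteq \F_p^n$ are the sets $S_k = \{w \in W : (w,k) \in S\}$.

\begin{lemma}\label{layers}
Let $A$ span $\F_p^n$, where $n \geq 1$. There is a set $S \subseteq \F_p^n$ such that
\begin{equation}\label{candidate}
|S|=|A|, \qquad |S+S| \leq |A+A|, \qquad S_0 \text{ spans } W, \qquad S_1 \neq \emptyset,
\end{equation}
and
\begin{equation}\label{down}
S_k - S_1 + S_0 \;\subseteq\; S_{k-1} \qquad \text{for } 1 \leq k \leq p-1 .
\end{equation}
\end{lemma}

\begin{proof}
Some invertible affine map takes $A$ to a set containing $0,e_1,\dots,e_n$, and this set satisfies~\eqref{candidate}.
Among all sets that satisfy~\eqref{candidate}, let $S$ have the least sum of heights.

Fix $x \in S_0$ and $y \in S_1$, and consider the lines in the direction $v=(y-x,1)$.
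Each such line $L$ has one point of each height.
Compress $S$ to a set $S'$ by moving, on every $L$, the points of $S \cap L$ to the lowest $|S \cap L|$ positions.
We check that $S'$ satisfies~\eqref{candidate}.
Clearly $|S'|=|S|$ and $S'_0 \supseteq S_0$.
Also $y \in S'_1$, because $(x,0)$ and $(y,1)$ are the two lowest points of their line.

As for the sumset, suppose that the lines $L_1$ and $L_2$ contain $c \geq 1$ and $d \geq 1$ points of $S$.
Then $(S' \cap L_1)+(S' \cap L_2)$ consists of the lowest $\min(c+d-1,p)$ points of the line $L=L_1+L_2$.
By Theorem~\ref{c-d}, this number is at most $|(S+S) \cap L|$.
So on every line $L$, the set $S'+S'$ occupies only positions among the lowest $|(S+S) \cap L|$.
Hence $|S'+S'| \leq |S+S|$.

By minimality, $S'=S$. Thus if $(z,k) \in S$ with $k \geq 1$,
then $S$ also contains $(z,k)-v = (z-y+x,\,k-1)$.
As $x$ and $y$ were arbitrary, this is~\eqref{down}.
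\end{proof}

The bottom layer of $S$ is the set to which we descend.

\begin{lemma}[Descent]\label{descent}
Suppose that $A$ spans $\F_p^n$ and $A+A \neq \F_p^n$.
Then some set $B$ spans $W=\F_p^{n-1}$ and satisfies
\begin{equation}\label{drop}
|B+B| \;\leq\; |A+A|-|A| \qquad \text{and} \qquad \sigma(B) \;\leq\; \sigma(A)-\tfrac12 .
\end{equation}
If $B \neq W$, then $B$ is moreover a union of cosets of a subgroup $H$ with $|H| \geq |A|-|B|$.
\end{lemma}

\begin{proof}
Take $S$ from Lemma~\ref{layers} and put $B=S_0$.
By~\eqref{candidate}, $S+S \neq \F_p^n$, and it suffices to prove the assertions with $S$ in place of $A$.
Let $s$ be a highest point of $S$, and let $q \geq 1$ be its height.
By~\eqref{down}, all of $S_0,\dots,S_q$ are non-empty.

\begin{enumerate}
\item
Suppose that $B \neq W$, and let $H = \{h \in W : B+h=B\}$.
Taking $k=1$ in~\eqref{down} gives $S_1-S_1 \subseteq H$, so $S_1$ lies in a coset of $H$.
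If $q \geq 2$, then taking $k=2$ puts a translate of $B$ in that coset too.
This is impossible, since $B$ spans $W$ and $H \neq W$.
Hence $q=1$ and $|S|-|B| = |S_1| \leq |H|$.

The translate $S+s$ lies at heights $1$ and $2$, so it is disjoint from $(B+B) \times \{0\}$.
Therefore $|S+S| \geq |S|+|B+B|$.
Now let $B$ consist of $N$ cosets of $H$.
Then $|S| \leq (N+1)|H|$ and $|B+B| \leq \binom{N+1}{2}|H|$, and so
$$ \sigma(S) \;\geq\; 1+\frac{|B+B|}{(N+1)|H|}
   \;=\; 1+\sigma(B)-\frac{|B+B|}{N(N+1)|H|} \;\geq\; \sigma(B)+\frac12 .$$

\item
Suppose that $B=W$. By~\eqref{down}, $S_0=\dots=S_{q-1}=W$.
Adding these layers to $S_0,\dots,S_q$, we see that $S+S$ contains $W \times \{k \bmod p\}$ for $0 \leq k \leq 2q-1$.
Since $S+S \neq \F_p^n$, we must have $2q<p$.
The translate $S+s$ thus lies at heights $q,\dots,2q$, and is disjoint from $W \times \{0,\dots,q-1\}$.
Therefore $|S+S| \geq |S|+q|W|$.
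Both inequalities follow, because $q|W| \geq |B+B|$, $\;q|W| \geq |S|/2$ and $\sigma(B)=1$. \qedhere
\end{enumerate}
\end{proof}

\begin{exm*}
The simplices $A=\{0,e_1,\dots,e_n\}$ and $B=\{0,e_1,\dots,e_{n-1}\}$
give equality in both parts of~\eqref{drop}.
This is why the step can be repeated without any loss in the final bound.
\end{exm*}

\section{Bounding \texorpdfstring{$F(p,K)$}{F(p,K)} by Induction}\label{proofsection}

\begin{proof}[Proof of Theorem~\ref{main}]
After a translation, the span of $A$ is a vector space, so we may assume that $A$ spans $\F_p^n$. Put
$$ \varphi(K) \;=\; \frac{p^{2K-2}}{K(2K-1)} .$$
We prove by induction on $n$ that for every spanning set $A$ and every $K \geq K_0$,
\begin{equation}\label{goal}
\sigma(A) \leq K \qquad \Rightarrow \qquad p^n \;\leq\; \varphi(K)\,|A+A| .
\end{equation}
The theorem follows on substituting $|A+A| \leq K|A|$.

Note that $\varphi(K) \geq 1$ for $K \geq 1$ if $p \geq 5$, and for $K \geq \frac32$ if $p=3$.
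Indeed, $\varphi(1)=1$ and $\varphi(\frac32)=\frac p3$,
while $(\ln\varphi)' = 2\ln p-\frac1K-\frac{2}{2K-1}$ is positive in these ranges.
This gives~\eqref{goal} when $A+A=\F_p^n$, and in particular when $n=0$.

Otherwise, take $B$ from Lemma~\ref{descent}.
Then $\sigma(B) \leq K-\frac12$ and $|B+B| \leq (1-\frac1K)|A+A|$.
If $K-\frac12 \geq K_0$, the induction hypothesis applies to $B$, and
\begin{equation}\label{step}
p^n \;\leq\; p\,\varphi\!\left(K-\tfrac12\right)|B+B|
    \;\leq\; p\left(1-\tfrac1K\right)\varphi\!\left(K-\tfrac12\right)|A+A|
    \;=\; \varphi(K)\,|A+A| .
\end{equation}
Since $K-\frac12 \geq \sigma(B) \geq 1$, the proof is complete for $p \geq 5$.
For $p=3$ one interval of values of $K$ remains.

\begin{claim*}[the lowest interval]
The implication~\eqref{goal} also holds for $p=3$ and $2 \leq K < \frac52$.
\end{claim*}

\begin{proof}
Keep $A$ and $B$ as above.
If $B+B=W$, then~\eqref{step} is still valid, since $\varphi(K-\frac12) \geq 1$.
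So assume that $B+B \neq W$, and take $H$ from Lemma~\ref{descent}.
In $\F_3^0$ and in $\F_3^1$, the sumset of any spanning set is the whole space.
Hence $\dim W/H \geq 2$, and $|A|-|B| \leq |H| \leq 3^{n-3}$.

Apply Lemma~\ref{descent} to $B$. We get a set $C$ that spans $\F_3^{n-2}$, with $\sigma(C) \leq K-1 < \frac32$.
Then $C+C=\F_3^{n-2}$, for otherwise a third application would give a doubling constant below $1$. Thus
$$ |A+A| \;\geq\; |A|+|B|+3^{n-2} \;\geq\; 2|A|+2 \cdot 3^{n-3} ,$$
and so $3^n \leq \frac{27}{2}(1-\frac2K)|A+A|$.
The coefficient here is at most $\varphi(K)$, since with $t=5-2K \in (0,1]$,
\[ \tfrac{27}{2}(K-2)(2K-1) \;=\; 27(1-t)\left(1-\tfrac t4\right)
   \;\leq\; 27e^{-5t/4} \;\leq\; 3^{3-t} \;=\; 3^{2K-2} . \qedhere \]
\end{proof}

With the claim, the induction goes through for $p=3$ as well.
\end{proof}

\begin{rmks*}\leavevmode
\begin{enumerate}
\item
The threshold $K_0=2$ for $p=3$ is best possible.
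Let $A=(W \times \{0\}) \cup \{e_n\} \subseteq \F_3^n$ and $\delta=1/|A|$.
Then $\sigma(A)=2-\delta$, and the spanning constant is $3(1-\delta)$.
Its ratio to $3^{2K-2}/(2K-1)$ at $K=2-\delta$ is
$$ 9^{\delta}(1-\delta)\left(1-\tfrac23\delta\right) \;=\; 1+\left(\ln 9-\tfrac53\right)\delta+O(\delta^2) ,$$
which exceeds $1$ for large $n$.
The case $n=2$ of this construction is the counterexample at $K=\frac74$ given in~\cite{ezl}.
\item
For individual primes, the thresholds noted in~\cite{ezl} are $6.72$ for $p=3$ and $2.30$ for $p=5$.
It is also stated there, without proof, that the threshold tends to $1$ as $p \to \infty$.
By Theorem~\ref{main} it equals $1$ from $p=5$ on.
\item
The first inequality in~\eqref{drop} has a well-known counterpart for sets of integers,
in which $B$ is the reduction of $A$ modulo its diameter; see Lev and Smeliansky~\cite{lev_smeliansky}.
The second inequality is the one that limits the descent to $2K-2$ steps.
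\end{enumerate}
\end{rmks*}

\section{Discussion}

The induction accounts for both parts of the bound.
There are at most $2K-2$ steps, each of which costs a factor of $p$,
and the savings $1-\frac1K$ in~\eqref{step} telescope to the denominator of $\varphi$.
By~\eqref{lower}, the result is exact when $2K$ is an integer.
We have not tried to determine $F(p,K)$ between these values.

Primality is needed in Lemma~\ref{layers}, both to find an affine basis inside $A$
and to apply Theorem~\ref{c-d}.
The induction itself does not use it.
If~\eqref{drop} could be achieved in $(\Z/r\Z)^n$ for a composite $r \geq 5$,
the same computation would give $F(r,K) \leq r^{2K-2}/(2K-1)$,
and so remove the error term from the bound of~\cite{jkr}.
We do not know whether this is possible.

\end{document}
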